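# Normal Subgroup Growth of Linear Groups: the Finite Rank Theorem

Claude

*Autonomous unpublished manuscript*

For a finitely generated group $\Gamma$, let $t_n(\Gamma)$ count the normal subgroups of index at most $n$. Call $\Gamma$ a PNSG-group if $t_n(\Gamma)$ is bounded by a power of $n$. The model for any description of such groups is the theorem of Lubotzky, Mann and Segal ([LM], [LMS]): a finitely generated residually finite group with polynomial subgroup growth is virtually solvable and of finite rank.

That conclusion has two halves. For normal subgroups of linear groups, Larsen and Lubotzky [LL] found what replaces the first: every simple factor of the Zariski closure of a linear PNSG-group has type $G_2$, $F_4$ or $E_8$. Their theorem puts no condition on the radical, so it is silent about solvable groups. This paper supplies the second half.

The closest earlier result is due to Segal [S]. A finitely generated metabelian group is a PNSG-group exactly when its commutator subgroup has Krull dimension at most $2$ as a module for the abelianization. Thus $\mathbb Z\wr\mathbb Z$ is a PNSG-group, and rank in the usual sense is the wrong notion. Beyond the metabelian case the relevant sections need not be finitely generated modules, and new obstructions appear. They are measured by rank over a trace field.

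Let $F$ be an algebraically closed field of characteristic $p\ge0$, and let $\Gamma\le GL_m(F)$ be finitely generated. Let $N$ be its largest normal unipotent subgroup, and let $\bar\Gamma$ be the quotient of $\Gamma$ by its largest normal solvable subgroup. Reading off matrix entries gives a series $N=N_0\ge\dots\ge N_s=1$ of normal subgroups of $\Gamma$, in which each $M_i=N_{i-1}/N_i$ lies in an irreducible $F\Gamma$-module $W_i$ (see §2). We call the $M_i$ the *layers* of $\Gamma$.

Let $K_i$ be the field generated by the traces of $\Gamma$ on $W_i$. The *rank* of the layer is $\dim_{K_i}K_iM_i$. Its *dimension* is the transcendence degree of $K_i$, increased by $1$ if $p=0$.

**Theorem A.** *Every non-zero layer of a finitely generated linear PNSG-group has finite rank and dimension at most $2$.*

We prove this in a quantitative form.

**Theorem A′.** *Let $M$ be a non-zero layer of $\Gamma$, of dimension $d$.*

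(i) *If $d\ge3$, then $t_n(\Gamma)\succeq n^{(\log n)^{1-2/d}}$.*

(ii) *If $d\ge1$ and $M$ has infinite rank, then $\Gamma$ is not a PNSG-group.*

(iii) *If $d=0$ and $M$ has infinite rank, then $t_n(\Gamma)\succeq n^{\log n/(\log\log n)^2}$.*

Part (i) adapts Segal's lower bound. The hardest part is (iii), because we have no control over the heights of independent elements of $M$. We use only boundedly many of them, and show with the Larsen–Pink theorem [LP] that they force new, almost central, chief factors at each of many primes. Collecting central factors from many primes is the device behind the same bound in [LL].

For the converse, let $\mathcal A_i$ be the image of $\mathbb Z\Gamma$ in $\operatorname{End}(W_i)$. Call $M_i$ *tame* if $\mathcal A_i$ has a finitely generated commutative subring $S$ of Krull dimension at most $2$, such that the finite quotients of the $S$-module $M_i$ need only boundedly many generators.

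**Theorem B.** *If every layer of $\Gamma$ is tame, there is a constant $c$ such that*
$$t_n(\bar\Gamma)\le t_n(\Gamma)\le\big(n\,t_n(\bar\Gamma)\big)^c\qquad(n\ge2).$$
*A layer of finite rank and dimension at most $1$ is tame. So is a layer of dimension at most $2$, if $\Gamma$ is virtually solvable and satisfies the maximal condition on normal subgroups.*

In particular, a virtually solvable linear group with that maximal condition is a PNSG-group if and only if its non-zero layers have dimension at most $2$.

Over a global field the two theorems meet. A *virtually central section* of $N$ is a quotient $A/B$, where $B\le A\le N$ are normal in $\Gamma$, which is centralized by a subgroup of finite index in $\Gamma$.

**Theorem C.** *Let $k$ be a global field of characteristic $p\ge0$, and let $\Gamma\le GL_m(k)$ be finitely generated. Then $\Gamma$ is a PNSG-group if and only if*

(a) *$\bar\Gamma$ is a PNSG-group, and*

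(b) *$p=0$, or every virtually central section of $N$ is finite.*

*If* (b) *holds, so do the inequalities of Theorem B. If it fails, then $t_n(\Gamma)\succeq n^{\log n/(\log\log n)^2}$.*

For solvable groups the answer can be read off from the Zariski closure, and there is a gap which is as wide as possible.

**Theorem D.** *Let $\Gamma\le GL_m(F)$ be finitely generated and virtually solvable, with Zariski closure $G$.*

(i) *If $p>0$ and the Cartan subgroups of $G^\circ$ are not tori, then $t_n(\Gamma)$ has growth type $n^{\log n}$.*

(ii) *In all other cases, $\Gamma$ is a PNSG-group provided that it lies in $GL_m(k)$ for a global field $k$.*

These results fall short of a classification of all linear PNSG-groups in two respects. We do not decide which Zariski dense subgroups of products of $G_2$, $F_4$ and $E_8$ are PNSG-groups. We also give no criterion for layers of finite rank and dimension exactly $2$ which are not tame. Example 6.2 shows that the converse of Theorem A can fail for such layers.

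Section 1 contains the counting tools, and §2 constructs the layers. Parts (i) and (ii) of Theorem A′ are proved in §3, and part (iii) in §4. Theorems B and C are deduced in §5, and §6 treats solvable groups.

## Notations and conventions

As in [LL], $g\succeq f$ means that $g(n)\ge f(n)^a$ for some $a>0$ and all large $n$. Two functions have the same growth type if this holds in both directions. For a $\Gamma$-module $X$, the number of submodules of index at most $n$ is $\sigma_n(X)$. If $k$ is a global function field, $\mathcal O$ denotes the ring of its elements which are integral outside some finite non-empty set of places, and $\mathbb F_v$ is the residue field at a prime $v$ of $\mathcal O$.

## 1. Counting submodules and normal subgroups

The first lemma is a variant of one of Gerdau (see [BS]).

**Lemma 1.1.** *Let $\Lambda$ be an $\mathbb F_q$-algebra of dimension at most $a$. A $\Lambda$-module of finite dimension $r\ge2a$ has at least $q^{r^2/8a}$ submodules.*

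*Proof.* Put $j=\lfloor r/2a\rfloor$, so that $j\ge r/4a$. Each of the $q^{jr}$ sequences of $j$ elements generates a submodule of dimension at most $r/2$. Such a submodule contains at most $q^{jr/2}$ of the sequences. Hence there are at least $q^{jr/2}$ submodules. ∎

**Proposition 1.2.** *If $M$ is an abelian normal subgroup of a finitely generated group $\Gamma$, then*
$$t_n(\Gamma)\le t_n(\Gamma/M)^2\,\sigma_n(M)\,\sigma_{n^2}(M\oplus M).$$

*Proof.* Let $K\lhd\Gamma$ have index at most $n$. There are at most $\sigma_n(M)\,t_n(\Gamma/M)$ possibilities for $L=K\cap M$ and $\bar K=KM/M$. Fix them, and fix one subgroup $K_0$ which gives rise to them. Then $K_0M/L=K_0/L\times M/L$, and $K/L$ is the graph of a $\Gamma$-homomorphism $\phi\colon\bar K\to M/L$.

The kernel of $\phi$ is normal in $\Gamma/M$, of index at most
$$[\Gamma/M:\bar K]\,[M:L]=[\Gamma:K]\le n.$$
So there are at most $t_n(\Gamma/M)$ possible kernels. Fix one homomorphism $\phi_0$ with a given kernel, and let $Y/L$ be its image. Any other has the form $\theta\phi_0$, where $\theta\colon Y/L\to M/L$ is a $\Gamma$-homomorphism. The graph of $\theta$ lifts to a submodule of $M\oplus M$ of index $[M:Y][M:L]\le n^2$, and this submodule determines $\theta$. ∎

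**Theorem 1.3** (Segal [S])**.** *Let $S$ be a finitely generated commutative ring of Krull dimension at most $2$. In a finitely generated $S$-module, the number of submodules of index at most $n$ is bounded by a power of $n$.*

**Corollary 1.4.** *If $M$ is a tame layer, then $\sigma_n(M)$ and $\sigma_n(M\oplus M)$ are polynomially bounded.*

*Proof.* Suppose that the finite quotients of the $S$-module $M$ are generated by $c$ elements, and let $\hat M$ be their inverse limit. By compactness there is an $S$-linear map $S^c\to\hat M$ with dense image. Every $\Gamma$-submodule of finite index in $M\oplus M$ contains $L\oplus L$ for some submodule $L$ of finite index in $M$. It therefore corresponds to an open $S$-submodule of $\hat M\oplus\hat M$. Pulling back to $S^{2c}$ is injective on these and preserves the index. Now apply Theorem 1.3, and note that $\sigma_n(M)\le\sigma_n(M\oplus M)$. ∎

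**Lemma 1.5.** *Let $R$ be an infinite domain, finitely generated over $\mathbb F_p$, and let $\tau_1,\dots,\tau_a\in R$ be transcendental over $\mathbb F_p$. There is a homomorphism $R\to\mathcal O$, for some global function field, under which every $\tau_i$ is non-constant.*

*Proof.* Each $\tau_i$ is non-constant on a fixed irreducible component of $\operatorname{Spec}(R\otimes\bar{\mathbb F}_p)$. For each $i$, choose two points of this component at which $\tau_i$ takes different values. A finite set of points on an irreducible variety of positive dimension lies on an irreducible curve (see, for example, [CP]). This curve is defined over a finite field, and we restrict functions to it. ∎

## 2. The layers

Choose a composition series $0=V_0\subset V_1\subset\dots\subset V_e=F^m$ for $\Gamma$. For $l\ge1$ put
$$\mathfrak u_l=\{x\in M_m(F): xV_j\subset V_{j-l}\text{ for all }j\},$$
where $V_j=0$ for $j<0$. Refine the chain of the $\mathfrak u_l$ to a composition series
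$$\mathfrak u_1=\mathfrak a_0\supset\mathfrak a_1\supset\dots\supset\mathfrak a_s=0$$
for the conjugation action of $\Gamma$, and put $W_i=\mathfrak a_{i-1}/\mathfrak a_i$.

Since $\mathfrak u_l\mathfrak u_l\subset\mathfrak u_{l+1}$, we have $\mathfrak a_{i-1}\mathfrak a_{i-1}\subset\mathfrak a_i$. So each $1+\mathfrak a_i$ is a group, and $1+x\mapsto x$ identifies $(1+\mathfrak a_{i-1})/(1+\mathfrak a_i)$ with $W_i$. Put $N_i=\Gamma\cap(1+\mathfrak a_i)$. A normal unipotent subgroup acts trivially on every irreducible module, so $N_0=N$. The layers are the $\Gamma$-submodules $M_i=N_{i-1}/N_i\subset W_i$. Our results hold for every choice of the two series.

Take a basis of $F^m$ adapted to the $V_j$, and a basis of $M_m(F)$ adapted to the $\mathfrak a_i$. A finitely generated subring $R\subset F$ is *admissible* if $\Gamma\le GL_m(R)$ and the second basis is an $R$-basis of $M_m(R)$. Admissible rings exist, and a finitely generated subring containing one is admissible.

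The construction can be carried along any homomorphism $R\to R'$. The image of $\Gamma$ in $GL_m(R')$ then has layers inside the free modules $W_i(R')$, and the $i$-th of them contains the image of $M_i$. Each of these layers is a quotient of two normal subgroups of the image of $\Gamma$. This gives the following lemma.

**Lemma 2.1.** *Let $I$ be an ideal of finite index in an admissible ring $R$, and put $n=|R/I|^{m^2}$. The image of $M_i$ in $W_i(R/I)$ has at most $t_n(\Gamma)$ submodules.* ∎

Next we compare the trace field with the ring generated by $\Gamma$.

**Lemma 2.2.** *Let $W$ be an irreducible $F\Gamma$-module of dimension $w$, with trace field $K$. Let $\mathcal A$ be the image of $\mathbb Z\Gamma$ in $\operatorname{End}(W)$. There are a finitely generated ring $Z_0$ of scalars in $\mathcal A$, and $0\ne f\in Z_0$, such that $B=Z_0[1/f]$ has fraction field $K$ and $B\mathcal A$ is free of rank $w^2$ over $B$.*

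*Proof.* By Burnside's theorem $\mathcal A$ spans $\operatorname{End}(W)$. So it is a prime ring with a polynomial identity, and its center $Z$ consists of scalars. Let $K'$ be the fraction field of $Z$. By Posner's theorem [R], $K'\mathcal A$ is a finite-dimensional central simple $K'$-algebra. The surjection $K'\mathcal A\otimes_{K'}F\to\operatorname{End}(W)$ is therefore an isomorphism.

It follows that $K'\mathcal A$ has dimension $w^2$ and that its traces lie in $K'$. Conversely, $z=\operatorname{tr}(za)/\operatorname{tr}(a)$ for $z\in Z$ and any $a\in\mathcal A$ of non-zero trace. So $K'=K$.

Choose a $K$-basis of $K\mathcal A$ inside $\mathcal A$. The field $K$ is finitely generated. We may therefore choose $Z_0$ and $f$ so that $B$ has fraction field $K$ and contains the structure constants, together with the coordinates of $1$, of the generators of $\Gamma$ and of their inverses. ∎

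In particular, a layer has dimension $0$ exactly when $p>0$ and $\Gamma$ acts on $W_i$ through a finite group. Such a layer has finite rank exact when it is finite.

## 3. Layers of positive dimension

Let $0\ne M\subset W$ be a layer of dimension $d\ge1$. Keep the notation of Lemma 2.2, and let $R\supset B$ be admissible. The ring $B$ is an infinite Jacobson domain. Its residue fields are finite, and its maximal ideals all have height $d$.

By Noether normalization, after inverting one more element of $Z_0$ we may assume that $R$ is generated by $c_1$ elements as a module over a polynomial ring $P=B[x_1,\dots,x_b]$. Since $W(R)$ is a finitely generated torsion-free $P$-module, it embeds in a free $P$-module. Fix such an embedding.

By an *evaluation* we mean a $B$-linear map $\lambda\colon W(R)\to B$ obtained by taking one coordinate and evaluating it at a point of $B^b$. As $B$ is infinite, the evaluations have no common kernel, even after extending scalars to $K$.

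Let $J$ be an ideal of finite index in $P$, and let $X_J$ be the image of $M$ in $W(R/JR)$. Then
$$|R/JR|\le|P/J|^{c_1}.\tag{1}$$
The group $X_J$ is stable under $\mathcal A$. It is stable under $B$ as well, because $f$ is a unit of finite order in $R/JR$. So $X_J$ is a $B\mathcal A$-module.

*Proof of Theorem A′(ii).* Let $r\ge2w^2$, and choose $u_1,\dots,u_r\in M$ linearly independent over $K$. There are evaluations $\lambda_1,\dots,\lambda_r$ with $\delta=\det(\lambda_i(u_j))\neq0$. Choose a maximal ideal $\mathfrak m$ of $B$ which does not contain $\delta$, and write $B/\mathfrak m=\mathbb F_q$.

Let $J$ be the kernel of the map $P\to\mathbb F_q^{\,r}$ given by the $r$ points of evaluation. Modulo $\mathfrak m$, each $\lambda_i$ factors through $W(R/JR)$, so $X_J$ has dimension at least $r$ over $\mathbb F_q$. It is a module over $B\mathcal A/\mathfrak m\mathcal A$, an algebra of dimension $w^2$. By (1) and Lemmas 1.1 and 2.1,
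$$t_n(\Gamma)\ge q^{r^2/8w^2}\qquad\text{for } n=q^{c_1m^2r}.$$
Here $q$ depends on $r$, but $c_1$ does not. Hence $\log t_n(\Gamma)/\log n$ is unbounded. ∎

*Proof of Theorem A′(i).* Choose $u\in M$, an evaluation $\lambda$ at a point $\beta$, and a maximal ideal $\mathfrak m$ of $B$ with $\lambda(u)\notin\mathfrak m$. For $j\ge1$, let $J$ be generated by $\mathfrak m^{j+1}$ and the elements $x_i-\beta_i$. Then $P/J=B/\mathfrak m^{j+1}$, and $\lambda$ maps $X_J$ onto this ring.

The submodule $\mathfrak m^jX_J$ is killed by $\mathfrak m$ and maps onto $\mathfrak m^j/\mathfrak m^{j+1}$. By the Hilbert–Samuel theorem, the dimension of $\mathfrak m^j/\mathfrak m^{j+1}$ has order of magnitude $j^{d-1}$, and the length of $P/J$ has order of magnitude $j^d$. So (1) and Lemmas 1.1 and 2.1 give constants $c_2,c_3>0$ such that, for all large $j$,
$$\log t_n(\Gamma)\ge c_2\,j^{2d-2}\qquad\text{whenever }\log n\ge c_3\,j^d.$$
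For given $n$, take $j$ as large as possible. ∎

## 4. Layers of dimension zero

In this section $p>0$, and $M$ is an infinite layer of dimension $0$. Call an index $i$ *finite* if $\Gamma$ acts on $W_i$ through a finite group, and *infinite* otherwise. For each infinite $i$, choose $\gamma_i\in\Gamma$ whose trace $\tau_i$ on $W_i$ is transcendental over $\mathbb F_p$.

We use two facts about finite groups.

- There is a constant $J(m)$ with the following property. A finite subgroup of $GL_m(\bar{\mathbb F}_p)$ with no non-trivial normal $p$-subgroup has a normal subgroup of index at most $J(m)$ which is an extension, with abelian kernel of order prime to $p$, of a direct product of simple groups of Lie type in characteristic $p$ [LP, Theorem 0.2].
- Only finitely many simple groups of Lie type in characteristic $p$ have Schur multiplier of order divisible by $p$ [GLS, §6.1]. Call these *exceptional*.

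**Lemma 4.1.** *There is a normal subgroup $\Delta$ of finite index $h$ in $\Gamma$, acting trivially on $W_i$ for every finite $i$, with the following property. Let $Q$ be a homomorphic image of $\Gamma$ in $GL_m(\bar{\mathbb F}_p)$, and let $H$ be a quotient of the image of $\Delta$ in $Q/O_p(Q)$. Then $H$ has no composition factor of order $p$, and its Schur multiplier has order prime to $p$.*

*Proof.* Let $\Gamma_1$ be the intersection of the kernels of the actions on the $W_i$ with $i$ finite, and of all normal subgroups of index at most $J(m)$. Let $\Delta$ be the intersection of the kernels of all homomorphisms from $\Gamma_1$ to exceptional groups. Both are normal of finite index, since $\Gamma$ is finitely generated.

The group $Q$ is finite, and $Q/O_p(Q)$ acts faithfully on the sum of the composition factors of $\bar{\mathbb F}_p^{\,m}$. So the first fact applies to it. The image of $\Gamma_1$ is normal in the subgroup provided by that fact, and therefore has the same structure. The same holds for $H$, and no simple factor of $H$ is exceptional.

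An extension with kernel of order prime to $p$ does not change the $p$-part of the multiplier. The multiplier of a direct product of perfect groups is the product of their multipliers. The lemma follows. ∎

Let $Y$ be a finite quotient of $\Gamma$. A *$p$-factor* of $Y$ is a chief factor which is a $p$-group. It is *small* if $\Delta$ acts trivially on it. Define $\nu(Y)$ by letting $p^{\nu(Y)}$ be the product of the orders of the small $p$-factors in a chief series of $Y$.

**Lemma 4.2.** *There is a constant $\rho$, depending only on $\Gamma$, $\Delta$, $m$ and $p$, with the following property. If $Q$ is as in Lemma 4.1, and $Y$ is a quotient of $Q$ all of whose $p$-factors are small, then $\nu(Y)\le\rho$.*

*Proof.* Let $Y_1$ be the image of $\Delta$ in $Y$, and let $P$ be its intersection with the image of $O_p(Q)$. Lemma 4.1 applies to $Y_1/P$, so $p^{\nu(Y)}\le h|P|$. It remains to bound $|P|$.

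Let $Y_0$ be generated by the elements of $Y_1$ of order prime to $p$. These elements centralize every chief factor of $Y$ inside $P$, and hence centralize $P$. Since $Y_1/P$ has no non-trivial $p$-quotient, $Y_0P=Y_1$.

Thus $Y_0$ is a central extension of $Y_1/P$ by the $p$-group $Y_0\cap P$. This kernel lies in $[Y_0,Y_0]$, because the abelianization of $Y_0$ has order prime to $p$. It is therefore a quotient of the Schur multiplier of $Y_1/P$, and so it is trivial.

Consequently $P\cong Y_1/Y_0$ is a quotient of the finitely generated group $\Delta$. It is also a section of a unipotent subgroup of $GL_m$, so it has class less than $m$ and exponent dividing $p^m$. This bounds its order. ∎

*Proof of Theorem A′(iii).* We first specialize $\Gamma$. Choose $\rho+1$ elements of $M$ which are independent over $\mathbb F_p$, where $\rho$ is taken to be an integer. By inverting finitely many elements of an admissible ring $R$, we can arrange that, modulo every maximal ideal:

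- these $\rho+1$ elements remain independent;
- all the modules $V_j/V_{j-1}$ and $W_i$ remain absolutely irreducible.

For the first condition, invert a non-zero coordinate of each non-zero $\mathbb F_p$-linear combination. For the second, invert the determinants supplied by Burnside's theorem. Now use Lemma 1.5 to map $R$ to a ring $\mathcal O\subset k$ in which the $\tau_i$ are non-constant.

For a finite set $T$ of primes of $\mathcal O$, let $Q_T$ be the image of $\Gamma$ in $\prod_{v\in T}GL_m(\mathbb F_v)$. Write $Q_v$ when $T=\{v\}$. The layers of $Q_v$ form a series of $O_p(Q_v)$. Our choice of elements gives
$$\nu(Q_v)\ge\rho+1\qquad\text{for every }v.\tag{2}$$

By Lemma 4.1, the $p$-factors of $Q_v/O_p(Q_v)$ are small. So are the chief factors in layers of finite index $i$.

Let $i$ be infinite, and let $X$ be a chief factor in the $i$-th layer of $Q_v$. The composition factors of $X\otimes\bar{\mathbb F}_p$ are Galois conjugates of $W_i(\bar{\mathbb F}_v)$. Hence $X$ determines the trace of each element of $\Gamma$ on $W_i(\mathbb F_v)$, up to conjugacy over $\mathbb F_p$. If $X$ is small, then $\tau_i\bmod v$ is a sum of $\dim W_i$ roots of unity of order dividing $h$. This happens for only finitely many $v$, and we discard those primes.

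Say that two primes $v\ne v'$ *conflict* if $Q_v$ and $Q_{v'}$ have $p$-factors which are not small and are isomorphic as $\Gamma$-modules. Suppose that these lie in layers $i$ and $j$ respectively, and let $\tau_{ij}\in\mathcal O$ be the trace of $\gamma_i$ on $W_j$. Then $\tau_i\bmod v$ and $\tau_{ij}\bmod v'$ are conjugate over $\mathbb F_p$.

If $\tau_{ij}$ is constant, this is possible for only finitely many $v$, which we also discard. Otherwise $v$ determines the place of $\mathbb F_p(\tau_{ij})$ below $v'$, which leaves at most $[k:\mathbb F_p(\tau_{ij})]$ choices for $v'$. So each remaining prime conflicts with a bounded number of others.

By the prime number theorem for function fields, for every large $r$ there is a set $T$ of $r$ remaining primes, no two in conflict, with $|\mathbb F_v|\le r^2$ for all $v\in T$. In particular
$$|Q_T|\le r^{2m^2r}.\tag{3}$$

We claim that $\nu(Q_T)\ge r$. Let $v\in T$, and put $T'=T\setminus\{v\}$. Then $Q_T$ is the fiber product of $Q_{T'}$ and $Q_v$ over a common quotient $Y$, so
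$$\nu(Q_T)=\nu(Q_{T'})+\nu(Q_v)-\nu(Y).$$
Every chief factor of $Y$ occurs in $Q_v$. It also occurs in $Q_{T'}$, and therefore in $Q_{v'}$ for some $v'\in T'$. As there is no conflict, all $p$-factors of $Y$ are small. Lemma 4.2 and (2) now give $\nu(Q_T)\ge\nu(Q_{T'})+1$, and the claim follows by induction on $|T|$.

It remains to locate these small factors. The quotient of $Q_T$ by the subgroup formed by its layers is a subdirect product of the groups $Q_v/O_p(Q_v)$. The image of $\Delta$ in it has no composition factor of order $p$, so this quotient contributes at most $\log_ph$ to $\nu(Q_T)$. Layers with $i$ infinite contribute nothing.

Hence, for some finite $i$, the $i$-th layer of $Q_T$ has dimension at least $(r-\log_ph)/s$. It is a module over $\mathbb F_p[\Gamma/\Delta]$. By Lemma 1.1, $Q_T$ has at least $p^{cr^2}$ normal subgroups, where $c>0$ does not depend on $r$. In view of (3), for given $n$ we may take $r$ to be a constant multiple of $\log n/\log\log n$. This proves (iii). ∎

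Theorem A follows from the three parts of Theorem A′.

## 5. Proofs of Theorems B and C

*Proof of Theorem B.* Let $\operatorname{Rad}$ be the largest normal solvable subgroup of $\Gamma$. We check first that $\operatorname{Rad}/N$ is polycyclic.

The group $\Gamma/N$ acts faithfully and completely reducibly on $\bigoplus V_j/V_{j-1}$. So its Zariski closure $H$ has reductive identity component. The identity component of the closure of $\operatorname{Rad}/N$ is then a central torus of $H^\circ$, and meets $[H^\circ,H^\circ]$ in a finite group. The image of $(\Gamma/N)\cap H^\circ$ in $H^\circ/[H^\circ,H^\circ]$ is finitely generated and abelian. Hence the solvable group $\operatorname{Rad}/N$ is polycyclic.

Thus $\operatorname{Rad}$ has a series of normal subgroups of $\Gamma$ whose factors are layers or finitely generated abelian groups. For each factor $M$, both $\sigma_n(M)$ and $\sigma_n(M\oplus M)$ are polynomially bounded, by Corollary 1.4 or Theorem 1.3. Applying Proposition 1.2 once for each factor gives the upper bound. The lower bound is clear.

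Now let $M\subset W$ be a layer of finite rank. If its dimension is $0$, it is finite and hence tame. If its dimension is $1$, take $S=\mathbb Z$ when $p=0$. When $p>0$, take $S=\mathbb F_p[t]$, where $t\in Z_0$ is transcendental. The trace field is finite over the fraction field of $S$, so $M$ is a torsion-free module of finite rank over a principal ideal domain. That rank bounds the number of generators of its finite quotients. So $M$ is tame.

Finally, let $\Gamma$ be virtually solvable with the maximal condition on normal subgroups. Then $M$ is a finitely generated $\Gamma$-module. The image of $\Gamma$ in $GL(W)$ is irreducible and virtually solvable, so it has an abelian subgroup $A$ of finite index. The ring $S$ generated by $A$ is finitely generated, and $M$ is a finitely generated $S$-module. Since $S$ lies in a finite-dimensional algebra over the trace field, its Krull dimension is at most the dimension of the layer. ∎

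*Proof of Theorem C.* Take $F=\bar k$. The construction of §2 is defined over a finite extension $k'$ of $k$. A trace field is either finite or a subfield of finite degree in $k'$. In the second case the layer has dimension $1$ and finite rank. So every layer is tame, except possibly for infinite layers of dimension $0$, and these can occur only if $p>0$.

Suppose that $p>0$. An infinite layer of dimension $0$ is an infinite virtually central section of $N$. Conversely, assume that there is no such layer, and let $A/B$ be a virtually central section. It has a finite series whose factors are subquotients of layers, and $\Gamma$ acts on each factor through a finite group.

Consider a factor coming from a layer of dimension $1$. The element $t$ of the preceding proof acts on it through a finite ring, so some non-zero element of $\mathbb F_p[t]$ kills it. A subquotient of a torsion-free $\mathbb F_p[t]$-module of finite rank which is killed by a non-zero element is finite. Hence $A/B$ is finite.

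So (b) holds exactly when there is no infinite layer of dimension $0$. If it holds, apply Theorem B. If it fails, apply Theorem A′(iii). ∎

## 6. The solvable case

*Proof of Theorem D.* Write $G^\circ=U\rtimes T$, with $U$ unipotent and $T$ a torus, and put $\Gamma^\circ=\Gamma\cap G^\circ$. The Cartan subgroups of $G^\circ$ are tori exactly when $C_U(T)=1$. We use the standard facts on centralizers of tori from [B].

(ii) Here $\bar\Gamma$ is finite, so by Theorem C we may assume that $p>0$ and $C_U(T)=1$. Suppose that $M_i$ is an infinite layer of dimension $0$. Then $G^\circ$ acts trivially on $W_i$. The identity component of the closure of $N_{i-1}$ is a $T$-stable subgroup of $U$. It maps $T$-equivariantly onto a subgroup of $W_i$ of positive dimension. So it contains non-trivial elements fixed by $T$, a contradiction. The proof of Theorem C now applies.

(i) Every finitely generated group satisfies $n^{\log n}\succeq t_n(\Gamma)$ by [L], so only the lower bound is needed.

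A finitely generated subgroup of a commutative unipotent group in characteristic $p$ is finite. Hence $U=[G^\circ,G^\circ]$. The group $[\Gamma^\circ,\Gamma^\circ]$ is dense in $U$, and is the normal closure in $\Gamma^\circ$ of finitely many elements $g_1,\dots,g_a$.

Let $U_1=U$ and $U_{i+1}=[U_i,U]$. Since $C_U(T)\neq1$, the torus has non-trivial fixed points on some $E=U_i/U_{i+1}$. Then $C=E/E^p[E,T]$ is a non-trivial vector group. The kernel of $U_i\to C$ is normal in $G$. Passing to the quotient, and to a faithful linear representation of it, we may assume that $C$ is a normal subgroup of $G$ which is central in $G^\circ$.

Let $A$ be the image of $\Gamma^\circ$ in $G^\circ/U=T$. The $i$-fold commutator induces a multi-additive map $(U/U_2)^i\to C$ whose image generates $C$. Consider the finitely many morphisms
$$f\colon T^i\to C,\qquad f(t_1,\dots,t_i)=[g_{j_1}^{t_1},\dots,g_{j_i}^{t_i}].$$
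Their values on $A^i$ lie in $\Gamma\cap C$ and generate a dense subgroup of $C$. As $C$ has exponent $p$ and positive dimension, one of the maps $f$ is non-constant.

Choose a homomorphism $\lambda\colon C\to\mathbb G_a$ such that $\lambda f$ is non-constant. Write
$$\lambda f=\sum_{l=1}^bc_l\psi_l,$$
with $c_l\ne0$, with distinct characters $\psi_l$ of $T^i$, and with $\psi_1\ne1$.

For a non-trivial character $\psi$, the elements of $A^i$ on which $\psi$ has finite order form a subgroup of infinite index, because $A^i$ is finitely generated and dense. Finitely many such subgroups cannot cover $A^i$. So there is $y\in A^i$ for which the $\alpha_l=\psi_l(y)$ are distinct and $\alpha_1$ is transcendental. Put $z_j=f(y^j)\in\Gamma\cap C$ and
$$u_j=\lambda(z_j)=\sum_lc_l\alpha_l^{\,j}.$$

Express $\lambda$ as a polynomial in the matrix entries. Let $R$ be a finitely generated ring which contains its coefficients and the entries of $\Gamma$, and in which the $c_l$, the $\alpha_l$ and the differences $\alpha_l-\alpha_{l'}$ for $l\neq l'$ are units. By Lemma 1.5, map $R$ to a ring $\mathcal O\subset k$ in which $\alpha_1$ is non-constant.

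Choose a place $v$ of $k$ with $\mu=\min_lv(\alpha_l)<0$. The vector $(u_j,\dots,u_{j+b-1})$ is obtained from $(c_l\alpha_l^j)_l$ by applying a fixed invertible Vandermonde matrix. Therefore
$$\min_{0\le e<b}v(u_{j+e})=\mu j+O(1).$$
For some $\varepsilon>0$ and all large $r$, the elements $u_1,\dots,u_r$ thus have at least $\varepsilon r$ different valuations. So they span an $\mathbb F_p$-space of dimension at least $\varepsilon r$.

The pole divisors of the elements of this space have degree $O(r)$. Hence there is an ideal $I$ of $\mathcal O$, with $\log|\mathcal O/I|=O(r)$, which contains none of its non-zero elements. If $z\in\Gamma\cap C$ is trivial modulo $I$, then $\lambda(z)\in I$. So the image of $\Gamma\cap C$ in $GL_m(\mathcal O/I)$ has dimension at least $\varepsilon r$.

This image is a normal subgroup of the image of $\Gamma$, and is a module over $\mathbb F_p[\Gamma/\Gamma^\circ]$. Lemma 1.1 gives at least $p^{cr^2}$ normal subgroups of index at most $p^{c'r}$, for constants $c,c'>0$ and all large $r$. ∎

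**Example 6.1.** Let $e_{12},e_{23}\in GL_3$ be the elementary matrices with off-diagonal entry $1$. Over $\mathbb F_p(t)$, put
$$\Gamma_\pm=\langle e_{12},\,e_{23},\,\operatorname{diag}(t,1,t^{\pm1})\rangle.$$
In both groups $N$ is the Heisenberg group over $\mathbb F_p[t,t^{-1}]$. The diagonal generator of $\Gamma_-$ acts on the three layers by $t$, $t$ and $t^2$, so $\Gamma_-$ is a PNSG-group. That of $\Gamma_+$ acts by $t$, $t^{-1}$ and $1$, so $\Gamma_+$ has growth type $n^{\log n}$.

**Example 6.2.** Over $\mathbb F_p(x,y)$, put $z=1+(x-1)y$ and
$$\Gamma=\langle e_{12},\,e_{23},\,\operatorname{diag}(x,1,1),\,\operatorname{diag}(y,1,y/z)\rangle.$$
The layers have trace fields $\mathbb F_p(x,y)$, $\mathbb F_p(z/y)$ and $\mathbb F_p(x,z)=\mathbb F_p(x,y)$, and each has rank one. So $\Gamma$ satisfies the conclusion of Theorem A. But setting $x=1$ makes $z=1$ and maps $\Gamma$ onto $\Gamma_+$. Hence $\Gamma$ has growth type $n^{\log n}$.

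On the other hand, $C_p\wr\mathbb Z^2$ is a linear PNSG-group with a layer of rank one and dimension $2$. In dimension $2$, therefore, finite rank alone does not decide whether the growth is polynomial.
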